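# Entanglement entropy of the critical harmonic chain and Fisher–Hartwig singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to $o(1)$, the ground-state entanglement entropy of $L$ consecutive sites of a harmonic chain of mass $m$, when $L\to\infty$ and $m\to0$ at arbitrary relative rates. This proves the $c=1$ logarithmic law for these bosonic chains, together with the double logarithm produced by the zero mode. For nearest-neighbour couplings the constant term is obtained in closed form. The proof reduces the entropy to Toeplitz determinants whose symbol has a zero and a jump at the same points. The associated Riemann–Hilbert problem is then solved asymptotically for jumps of unbounded size.

## 1 Introduction

The study of entanglement entropy in extended systems began with coupled oscillators, in the works of Bombelli, Koul, Lee and Sorkin [6] and of Srednicki [23]. In one dimension the model is

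$$H=\frac12\sum_{j\in\mathbb Z}p_j^2+\frac12\sum_{i,j\in\mathbb Z}V_{i-j}q_iq_j,\qquad \sum_jV_je^{ijk}=\omega(k)^2=4b(k)^2\sin^2\frac k2+m^2 .$$

We take $m>0$, and $b$ smooth, $2\pi$-periodic, even and positive, with $b(0)=1$. Up to normalization, this covers every chain with rapidly decaying couplings whose massless dispersion vanishes only at $k=0$, and linearly there. The nearest-neighbour chain is $b\equiv1$.

Let $T_L[f]$ be the $L\times L$ Toeplitz matrix with symbol $f$. Let $\mu_j^2$, with $\mu_j\ge1$, be the eigenvalues of $T_L[\omega]T_L[1/\omega]$. The von Neumann entropy of $L$ consecutive sites in the ground state is [2, 14]

$$S(L,m)=\sum_{j=1}^Lh(\mu_j),\qquad h(\mu)=\frac{\mu+1}2\log\frac{\mu+1}2-\frac{\mu-1}2\log\frac{\mu-1}2 .$$

Conformal field theory [10, 15] predicts the growth $\frac13\log L$ at criticality, and saturation at $\frac13\log(1/m)$ for $mL\gg1$. The zero mode makes $S$ diverge as $m\to0$ at fixed $L$. The approximate analysis of Botero and Reznik [8] and the continuum calculation of Casini and Huerta [11] give a double logarithm for this divergence. In [11] it reads $\frac12\log\log(1/mL)$, and it is the small-distance end of a scaling function of $mL$.

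On the lattice, Peschel and Chung [21] found the entanglement spectrum of a half-infinite massive chain with $b\equiv1$. For finite blocks, the rigorous results we know are coarser. They comprise area laws in the gapped case, upper bounds through the logarithmic negativity [2], and a logarithmic lower bound at criticality [24]; see the review [14]. To our knowledge, even the coefficient $1/3$ of $\log L$ has not been proved for a critical harmonic chain.

For free fermions much more is known. Jin and Korepin [16] reduced that problem to a scalar Toeplitz determinant with jumps, and the leading term is a theorem in every dimension [18]. For bosons the natural symbol is a $2\times2$ matrix, one entry of which becomes non-integrable as $m\to0$. It therefore lies outside the theory of piecewise continuous block symbols [5].

Our main result is the following.

**Theorem 1.1.** *There are a continuous function $\Sigma$ on $(0,\infty)$, independent of $b$, and a constant $C_b$ such that*

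$$S(L,m)=\frac13\log L+\Sigma(mL)+C_b+o(1) \tag{1.1}$$

*as $L\to\infty$ and $m\to0^+$, with no relation imposed between $L$ and $m$. The function $\Sigma$ is given by (6.6). For some constant $\Sigma_\infty$ it satisfies*

$$\Sigma(t)=\frac12\log\log\frac1t+o(1)\quad(t\to0),\qquad \Sigma(t)=-\frac13\log t+\Sigma_\infty+O(t^{-1/2})\quad(t\to\infty).$$

*For the nearest-neighbour chain,*

$$C_1=\frac1{12}+2\zeta'(-1)+\frac16\log2=-0.13198\ldots$$

In particular, for $b\equiv1$, $L\to\infty$ and $mL\to0$,

$$S(L,m)=\frac13\log L+\frac12\log\log\frac1{mL}+\frac1{12}+2\zeta'(-1)+\frac{\log 2}6+o(1).$$

The central tool comes from Kozlowski [17], who treats symbols with a power singularity and a jump at the same point. The oscillating Riemann–Hilbert problem is deformed onto cuts transverse to the original contour, and each singularity is resolved by confluent hypergeometric functions. A parallel analysis through orthogonal polynomials is due to Deift, Its and Krasovsky [12].

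Symbols of exactly this kind appear here once the zero mode is removed and momenta are interlaced with differences of positions. The resulting lattice current algebra is of the type used by Arias, Casini, Huerta and Pontello [1]. The entropy is an integral over all sizes of the jump, so asymptotics at a fixed jump do not suffice. We therefore carry out the steepest descent uniformly in this parameter. Growing jumps without a zero were studied for the sine kernel in [9].

Section 2 splits the entropy into a scalar Toeplitz determinant and factors carrying the dependence on $b$ and $m$. Sections 3 and 4 treat the Toeplitz determinant, and Sections 5 and 6 treat the other factors. Theorem 1.1 is proved in Section 7. Two appendices collect the required facts on special functions.

## 2 Some preliminary results and definitions

Throughout, $0\le\lambda<1$ and $\lambda=\tanh\pi v$. The letters $c,C$ denote positive constants. They may depend on $b$ and on the number $T$ of Section 6, but never on $L,m,\lambda,v,n$.

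### 2.1 The entropy as an integral of determinants

Direct integration gives $h(\mu)=\frac12\int_0^1\log\frac{\mu^2-\lambda^2}{1-\lambda^2}\,d\lambda$. Hence

$$S(L,m)=\frac12\int_0^1F_L(\lambda)\,d\lambda,\qquad F_L=\log\frac{D_L}{(1-\lambda^2)^L},\qquad D_L=\det\big(T_L[\omega]T_L[1/\omega]-\lambda^2\big). \tag{2.1}$$

Here $D_L$ is the block Toeplitz determinant with symbol $\Phi=\begin{pmatrix}\omega&\lambda\\ \lambda&1/\omega\end{pmatrix}$.

Let $\mathcal P_L$ be the span of $e^{ijk}$, $0\le j<L$. Then $D_L$ is the Gram determinant, in the monomial basis of $\mathcal P_L\times\mathcal P_L$, of the form

$$q_m(x,y)=\int_{-\pi}^{\pi}\Big(\omega|x|^2+\frac{|y|^2}{\omega}+2\lambda\operatorname{Re}(x\bar y)\Big)\frac{dk}{2\pi}.$$

The integrand lies between $1-\lambda$ and $1+\lambda$ times its value at $\lambda=0$.

### 2.2 The zero mode

Let $\Delta_L(m)$ be the Gram determinant of $q_m(x,(1-e^{ik})r)$ in the monomial basis of $\mathcal P_L\times\mathcal P_{L-1}$. It remains finite and positive at $m=0$. Put

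$$\Lambda_L(m)=\min\{q_m(x,y):\ x,y\in\mathcal P_L,\ y(0)=1\}.$$

**Lemma 1.** $D_L=\Delta_L(m)\Lambda_L(m)$.

*Proof.* The functions $(1-e^{ik})e^{ijk}$, $0\le j\le L-2$, span $\{y\in\mathcal P_L:y(0)=0\}$. Together with the constant $1$ they form a unimodular basis of $\mathcal P_L$. Adding one vector multiplies a Gram determinant by its squared distance to the span of the others. $\square$

### 2.3 A scalar Toeplitz determinant

For real $v$ set

$$\sigma_v(e^{i\theta})=2|\sin\theta|\,e^{\pi v\operatorname{sgn}\sin\theta},\qquad \mathcal T_n(v)=\det T_n[\sigma_v].$$

Write $\Delta_L^{(1)}$ for the value of $\Delta_L(0)$ when $b\equiv1$.

**Lemma 2.** $\Delta^{(1)}_L=(1-\lambda^2)^{L-1/2}\,\mathcal T_{2L-1}(v)$.

*Proof.* Put $k=2\theta$ and $g(\theta)=x(2\theta)-ie^{i\theta}r(2\theta)$. Up to phases, this maps the monomial basis of $\mathcal P_L\times\mathcal P_{L-1}$ onto that of $\mathcal P_{2L-1}$. In

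$$|g|^2=|x|^2+|r|^2+2\operatorname{Re}\big(x\,\overline{(-ie^{i\theta}r)}\big)$$

the first two terms are $\pi$-periodic in $\theta$, and the third is $\pi$-antiperiodic. Since $1-e^{ik}=2\sin\theta\,(-ie^{i\theta})$, we obtain

$$q_0(x,(1-e^{ik})r)=\int_{-\pi}^\pi\big(2|\sin\theta|+2\lambda\sin\theta\big)|g|^2\,\frac{d\theta}{2\pi}.$$

The weight equals $\sqrt{1-\lambda^2}\,\sigma_v$. $\square$

The two lemmas give the decomposition on which the paper rests:

$$F_L=\log\mathcal T_{2L-1}(v)-\frac12\log(1-\lambda^2)+\log\frac{\Delta_L(0)}{\Delta_L^{(1)}}+\log\frac{\Delta_L(m)\Lambda_L(m)}{\Delta_L(0)}. \tag{2.2}$$

## 3 The Riemann–Hilbert problem

### 3.1 Uniform Fisher–Hartwig asymptotics

Let $a=\frac12+iv$. On the unit circle $\sigma_v=\alpha_+\alpha_-$, where

$$\alpha_+(z)=(1-z)^a(1+z)^{\bar a}\quad(|z|<1),\qquad \alpha_-(z)=(1-z^{-1})^{\bar a}(1+z^{-1})^{a}\quad(|z|>1).$$

The Fisher–Hartwig theorem ([12, Theorem 1.1], [17, Section 7]) states for this symbol that, for each fixed real $v$,

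$$\lim_{n\to\infty}n^{-2|a|^2}\mathcal T_n(v)=E(v):=2^{2v^2-1/2}\,\big|G(\tfrac32+iv)\big|^4. \tag{3.1}$$

Here $G$ is the Barnes function and $2|a|^2=\frac12+2v^2$. We need a remainder that can be integrated over $\lambda$.

**Proposition 3.1.** *Let $\varepsilon_n(v)=\log\mathcal T_n(v)-2|a|^2\log n-\log E(v)$. Then*

$$|\varepsilon_n(v)|\le Ce^{C|v|}/n\quad\text{for }n\ge Ce^{C|v|},\qquad |\varepsilon_n(v)|\le C(1+|v|)^3\quad\text{for all }n\ge1 .$$

The proof is completed in Section 4.3.

### 3.2 Deformation onto the real axis

We use the first row of the problem for orthogonal polynomials on the circle [3]. Let $p$ be the monic orthogonal polynomial of degree $n\ge1$ for the positive weight $\sigma_v$, and put

$$\mathcal C(z)=\oint_{|s|=1}\frac{p(s)\sigma_v(s)s^{-n}}{s-z}\,\frac{ds}{2\pi i}.$$

Since $\sigma_v$ is Lipschitz, $\mathcal C$ is bounded and continuous up to the circle from either side. Its inner boundary value exceeds the outer one by $z^{-n}p\sigma_v$. Orthogonality gives

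$$\mathcal C(z)=O(z^{-n-1})\quad(z\to\infty),\qquad \mathcal C(0)=\mathcal T_{n+1}/\mathcal T_n .$$

Continue $\sigma_v$ to $\pm\operatorname{Im}z>0$ by $\sigma_v(z)=\mp i(z-z^{-1})e^{\pm\pi v}$. Define the row vector

$$\Upsilon=(\Upsilon_1,\Upsilon_2)=\begin{cases}\big(\mathcal C/\alpha_+,\ \ \alpha_+(z^n\mathcal C/\sigma_v-p)\big),&|z|<1,\\[2pt] \big(\alpha_-(z^{-n}p+\mathcal C/\sigma_v),\ \ z^n\mathcal C/\alpha_-\big),&|z|>1.\end{cases} \tag{3.2}$$

The two expressions agree on the circle away from $\pm1$.

Put $N=n+1$ and $\tau(z)=|(1-z)/(1+z)|$. Write $[f]=f(z+i0)-f(z-i0)$ for real $z$. We have $[1/\sigma_v]=2i\cosh(\pi v)/(z-z^{-1})$. Therefore:

- $\Upsilon$ is analytic off $\mathbb R$, and $\Upsilon=(1,0)+O(1/z)$ at infinity;
- on $(-1,1)$, $[\Upsilon_1]=0$ and $[\Upsilon_2]=-2i\cosh(\pi v)\,z^N\tau^{2iv}\,\Upsilon_1$;
- on $\mathbb R\setminus[-1,1]$, $[\Upsilon_2]=0$ and $[\Upsilon_1]=2i\cosh(\pi v)\,z^{-N}\tau^{-2iv}\,\Upsilon_2$;
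- $\Upsilon=O(|z\mp1|^{-1/2})$ as $z\to\pm1$;
- $\Upsilon_1(0)=\mathcal T_{n+1}/\mathcal T_n$.

Moreover $\sigma_v(-z)=\sigma_{-v}(z)$. Hence

$$\Upsilon(-z;v)=\Upsilon(z;-v)\,\mathsf J,\qquad \mathsf J=\operatorname{diag}(1,(-1)^n). \tag{3.3}$$

## 4 Construction of the parametrices

### 4.1 The model parametrix

Let $u=iv$ and $\gamma=\Gamma(\frac12+u)/\Gamma(\frac12-u)$, so that $|\gamma|=1$. With the confluent hypergeometric functions $f_u,g_u$ of Appendix A, define

$$M(w)=\begin{pmatrix}f_u(w)&\gamma\,g_{-u}(-w)\\ \gamma^{-1}g_u(w)&f_{-u}(-w)\end{pmatrix},\qquad w\notin\mathbb R .$$

By (A.1), the only jumps of its columns $M_1,M_2$ are

$$\begin{aligned}[M_2]&=2i\cosh(\pi v)\,e^{-w}w^{2u}M_1&&(w>0),\\ [M_1]&=-2i\cosh(\pi v)\,e^{w}|w|^{-2u}M_2&&(w<0).\end{aligned} \tag{4.1}$$

Let $\mathsf e$ be the column with entries $1/\Gamma(\frac12-u)$ and $1/\Gamma(\frac12+u)$. By (A.2), as $w\to0$,

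$$M_1=w^{-1/2-u}(\mathsf e+o(1)),\qquad M_2=(-w)^{-1/2+u}(\mathsf e+o(1)).$$

In the quadrant $\mathcal Q=\{\operatorname{Re}w>0,\ \operatorname{Im}w<0\}$ we have $-w=e^{i\pi}w$. Thus

$$M_2+ie^{-\pi v}e^{-w}w^{2u}M_1=o(|w|^{-1/2})\qquad(w\to0\text{ in }\mathcal Q). \tag{4.2}$$

By (A.3), for $|w|\ge1$,

$$M(w)=I+\frac1w\begin{pmatrix}|a|^2&-\gamma a\\ \gamma^{-1}\bar a&-|a|^2\end{pmatrix}+O\big(e^{C|v|}w^{-2}\big). \tag{4.3}$$

The function $\det M$ has no jumps and is $O(1/|w|)$ at the origin. By (4.2) it is $o(1/|w|)$ in $\mathcal Q$, so it has no pole. Hence $\det M=1$ by (4.3).

### 4.2 The parametrices around $\pm1$

On $U=\{z=e^{-s}:|s|<\frac12\}$ set

$$P(z)=\varphi^{\sigma_3}M(Ns)\varphi^{-\sigma_3},\qquad \varphi=\Big(\frac{\tanh(s/2)}{Ns}\Big)^{u},\qquad\sigma_3=\operatorname{diag}(1,-1).$$

The function $\varphi$ is holomorphic and $|\varphi|^{\pm1}\le e^{C|v|}$, because $|N^u|=1$.

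**Lemma 3.** *$\Upsilon P^{-1}$ is holomorphic in $U$. On $\partial U$,*

$$P-I=O(e^{C|v|}/N),\qquad P_{11}=1+\frac{|a|^2}{Ns}+O(e^{C|v|}N^{-2}).$$

*Proof.* The estimates follow from (4.3).

For real $s$ we have $\tau=|\tanh(s/2)|$, and the map $s\mapsto z$ exchanges the two half-planes. So (4.1) shows that $P$ has the same jumps as $\Upsilon$. Hence $\Upsilon P^{-1}$ is holomorphic in $U\setminus\{1\}$, and it is $O(1/|s|)$.

For $s\in\mathcal Q$ put

$$\kappa=z^n\alpha_+^2/\sigma_v=-ie^{-\pi v}e^{-Ns}\tanh(s/2)^{2u}.$$

Then $\Upsilon_2-\kappa\Upsilon_1=-\alpha_+p=O(|s|^{1/2})$ by (3.2). The columns of $P$ satisfy $P_2-\kappa P_1=o(|s|^{-1/2})$ by (4.2). Performing this column operation on both $\Upsilon$ and $P$ leaves $\Upsilon P^{-1}$ unchanged. Since $\det P=1$, it follows that $\Upsilon P^{-1}=o(1/|s|)$ in $\mathcal Q$. The singularity is therefore removable. $\square$

By (3.3), the matrix $\mathsf JP(-z;-v)\mathsf J$ plays the same role on $-U$. We also denote it by $P$.

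### 4.3 The last transformation

Let $\mathcal R=\Upsilon P^{-1}$ in $\pm U$ and $\mathcal R=\Upsilon$ elsewhere. Its jump contour consists of the two boundaries $\pm\partial U$, oriented clockwise, and the part of $\mathbb R$ outside $\pm U$. This contour does not depend on $n$ or $v$.

Write $\mathcal R_+=\mathcal R_-(I+J)$. On $\pm\partial U$ we have $J=P-I$. On the real part, $J$ is strictly triangular and bounded by $2\cosh(\pi v)\min(|z|,|z|^{-1})^N$. So the $L^1$, $L^2$ and $L^\infty$ norms of $J$ are at most $\epsilon=Ce^{C|v|}/N$.

The vector $\mathcal R$ is bounded and equals $(1,0)+O(1/z)$ at infinity. Hence

$$\mathcal R(z)=(1,0)+\int\frac{\mathcal R_-(z')J(z')}{z'-z}\,\frac{dz'}{2\pi i}.$$

The Cauchy operator of the contour is bounded on $L^2$. Thus $\|\mathcal R_--(1,0)\|_{L^2}\le C\epsilon$ once $\epsilon$ is below a fixed threshold.

The segment through the origin does not contribute to the first component, so

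$$\mathcal R_1(0)=1+\int J_{11}(z)\frac{dz}{2\pi iz}+O(\epsilon^2).$$

On the real part $J_{11}=0$. By Lemma 3 and $dz/z=-ds$, each closed curve contributes $|a|^2/N+O(e^{C|v|}N^{-2})$. We conclude that

$$\frac{\mathcal T_{n+1}}{\mathcal T_n}=1+\frac{2|a|^2}{n+1}+O\big(e^{C|v|}n^{-2}\big)\qquad\text{for }n\ge Ce^{C|v|}. \tag{4.4}$$

*Proof of Proposition 3.1.* By (4.4), $\varepsilon_{n+1}-\varepsilon_n=O(e^{C|v|}n^{-2})$. By (3.1), $\varepsilon_n\to0$ for fixed $v$. Summing from $n$ to infinity gives the first bound, for $n\ge n_0:=\lceil Ce^{C|v|}\rceil$.

Jensen's inequality gives

$$\mathcal T_{n+1}/\mathcal T_n=\int|p|^2\sigma_v\,\frac{d\theta}{2\pi}\ge\exp\int\log\sigma_v\,\frac{d\theta}{2\pi}=1.$$

This also holds for $n=0$, with $\mathcal T_0=1$. Hence $0\le\log\mathcal T_n\le\log\mathcal T_{n_0}$ for $n\le n_0$. Both $|a|^2\log n_0$ and $\log E(v)$ are $O((1+|v|)^3)$, the latter by the asymptotics of $G$. The second bound follows. $\square$

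## 5 Dependence on the dispersion relation

The next result separates the smooth factor $b$ from the singularity, in the spirit of Basor's localization theorem [4].

**Proposition 5.1.** *For each $\lambda$, the quantity $\log(\Delta_L(0)/\Delta_L^{(1)})$ has a limit $c_b(\lambda)$ as $L\to\infty$. It is bounded by $C(1-\lambda)^{-1/2}$ uniformly in $L$.*

*Proof.* For $0\le\nu\le1$ consider the Hilbert norm on pairs of functions $(x,r)$ given by

$$q^\nu(x,r)=\int\Big(|1-e^{ik}|\big(b^\nu|x|^2+b^{-\nu}|r|^2\big)+2\lambda\operatorname{Re}\big(x\,\overline{(1-e^{ik})r}\big)\Big)\frac{dk}{2\pi}.$$

Let $\Delta^\nu$ be its Gram determinant on $\mathcal V=\mathcal P_L\times\mathcal P_{L-1}$. It interpolates between $\Delta_L^{(1)}$ and $\Delta_L(0)$. Let $\Pi$ be the $q^\nu$-orthogonal projection onto $\mathcal V$.

Put $g=\frac12\log b$, and let $B$ be multiplication by $\operatorname{diag}(g,-g)$. The sesquilinear form satisfies $\partial_\nu q^\nu(f,f')=q^\nu(Bf,f')+q^\nu(f,Bf')$. Therefore

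$$\partial_\nu\log\Delta^\nu=2\operatorname{Re}\operatorname{tr}(\Pi B|_{\mathcal V})=2\operatorname{Re}\Big(\hat g_0+\sum\pm\,\hat g_{i-j}\,\pi_{ji}\Big). \tag{5.1}$$

The sum runs over the two components, with sign $+$ for $x$ and $-$ for $r$. The index $j$ lies in the index range of that component, and $i$ lies outside it. The number $\pi_{ji}$ is the coefficient of the monomial $e_j$ in $\Pi e_i$.

Since $|1-e^{ik}|\ge\frac12|1-e^{ik}|^2$, we have

$$q^\nu(x,r)\ge c(1-\lambda)\sum_{j\in\mathbb Z}\big(|x_{j+1}-x_j|^2+|r_{j+1}-r_j|^2\big).$$

Let $d_j$ be the distance from $j$ to the complement of its range. By Cauchy–Schwarz, the $j$-th coefficient is a functional on $\mathcal V$ of norm at most $C(d_j/(1-\lambda))^{1/2}$. Also $q^\nu(e_i)\le C$ and $d_j\le|i-j|$. For each $l$ there are at most $2|l|$ terms with $i-j=l$. So the sum in (5.1) is dominated by the convergent series

$$C(1-\lambda)^{-1/2}\sum_l|l|^{3/2}|\hat g_l|.$$

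Now fix $i$ and $j$ relative to the left end of the block. The spaces $\mathcal V$ increase with $L$, so $\Pi e_i$ converges in norm. The $j$-th coefficient is bounded on the union of these spaces, so $\pi_{ji}$ converges. The same argument applies at the right end after a translation.

Dominated convergence, first in the sum and then in $\nu$, concludes the proof. $\square$

## 6 Dependence on the mass

### 6.1 Estimates for bounded $mL$

Let $t=mL\le T$, with $T$ fixed and $L$ large. We use the variable $\xi=Lk\in[-\pi L,\pi L]$ and put

$$X=x/L,\quad R=r/L,\quad Y=y,\quad \Omega_t=L\omega,\quad \delta_L=L(1-e^{i\xi/L}).$$

Then

$$q_m=\int\Big(\Omega_t|X|^2+\frac{|Y|^2}{\Omega_t}+2\lambda\operatorname{Re}(X\bar Y)\Big)\frac{d\xi}{2\pi},\qquad \Omega_t^2=\Omega_0^2+t^2,\qquad \Omega_0\asymp|\delta_L|\asymp|\xi|.$$

For $f=(X,R)$, write $q_m(f)$ for the value of this form at $Y=\delta_LR$. Let $\|f\|^2=\int(1+|\xi|)|f|^2d\xi$.

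**Lemma 4.** *For $0\le t\le T$,*

$$q_m(f)\ge c(1-\lambda)\|f\|^2,\qquad |f(\xi)|^2\le\frac{C\|f\|^2}{1+|\xi|},\qquad \int\frac{|f|^2\,d\xi}{1+|\xi|}\le C\sum_{-L<l\le L}\frac{|f(\pi l)|^2}{1+|l|}.$$

*Proof.* By Cauchy–Schwarz and Parseval, $\sup|f|^2\le\int|f|^2d\xi/2\pi$. So $[-1,1]$ carries at most a fraction $1/\pi$ of $\int|f|^2$. For $|\xi|\ge1$, both $\Omega_t$ and $|\delta_L|^2/\Omega_t$ exceed $c(1+|\xi|)$. This gives the first inequality.

Choose $\chi\in C_c^\infty(-1,2)$ equal to $1$ on $[0,1]$. The kernel $\sum_j\chi(j/L)e^{ijk}$ is $O(L(1+L|k|)^{-3})$ for $|k|\le\pi$. It reproduces $\mathcal P_L$, both under integration and under averaging over the $2L$ points $\pi l/L$. With $d$ the distance on $\mathbb R/2\pi L\mathbb Z$, Cauchy–Schwarz then gives

$$|f(\xi)|^2\le C\int\frac{|f(\eta)|^2\,d\eta}{(1+d(\xi,\eta))^3},\qquad |f(\xi)|^2\le C\sum_l\frac{|f(\pi l)|^2}{(1+d(\xi,\pi l))^3}.$$

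The other two inequalities follow from $1+|\xi|\le(1+|\eta|)(1+d(\xi,\eta))$ and the same bound with $\xi,\eta$ exchanged. $\square$

**Proposition 6.1.** *For $0<t\le T$,*

$$\Big|\log\frac{\Delta_L(m)}{\Delta_L(0)}\Big|\le C\Big(\frac t{1-\lambda}\Big)^{1/2}, \tag{6.1}$$

$$\Big|\pi\Lambda_L-\log\frac1t\Big|\le\frac C{1-\lambda},\qquad c(1-\lambda)\le\frac{\Lambda_L}{\log(e+1/t)}\le C. \tag{6.2}$$

*Proof.* We have $q_m(f)-q_0(f)=\int f^*W_Lf\,d\xi/2\pi$, where

$$W_L=\operatorname{diag}\Big(\Omega_t-\Omega_0,\ |\delta_L|^2\big(\Omega_t^{-1}-\Omega_0^{-1}\big)\Big),\qquad |W_L|\le\frac{Ct^2}{t+|\xi|}\le\frac{Ct}{1+|\xi|}. \tag{6.3}$$

By Lemma 4, each of the forms $q_m,q_0$ is at most the other plus $Ct\sum_l|f(\pi l)|^2/(1+|l|)$.

Adding the squared modulus of a functional $\ell$ to a positive form multiplies its Gram determinant by $1+\|\ell\|^2$. The norm $\|\ell\|$ decreases as the form increases. Using Lemma 4 again,

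$$\Big|\log\frac{\Delta_L(m)}{\Delta_L(0)}\Big|\le2\sum_{l\in\mathbb Z}\log\Big(1+\frac{Ct}{(1-\lambda)(1+|l|)^2}\Big),$$

which gives (6.1).

Fix $\phi_0\in C_c^\infty(0,1)$ with integral $1$. Let $y_0$ be proportional to $\sum_j\phi_0(j/L)e^{ijk}$, with $y_0(0)=1$. Its rescaled version $Y_0^L$ satisfies $|Y_0^L|\le C(1+|\xi|)^{-2}$ and $Y^L_0=1+O(\xi)$. For $|\xi|\le1$ we have $\Omega_0^2=\xi^2(1+O(\xi^2))$. Thus

$$q_m(0,y_0)=\frac1\pi\log\frac1t+O(1).$$

The scalar product of $(0,y_0)$ with $(x,(1-e^{ik})r)$ is bounded by

$$\int|Y_0^L|\Big(|X|+\frac{|\delta_L|}{\Omega_t}|R|\Big)d\xi\le C\|f\|.$$

Minimizing over $f$ gives $0\le q_m(0,y_0)-\Lambda_L\le C/(1-\lambda)$. This proves the first bound in (6.2) and the upper bound in the second.

Finally, $\Lambda_L\ge(1-\lambda)\Lambda_L|_{\lambda=0}$, so it suffices to prove the lower bound at $\lambda=0$. For $t$ at most some small $t_0$ it follows from the first bound. For $t_0\le t\le T$ it follows from $\Omega_t\le(T/t_0)\Omega_{t_0}$. $\square$

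### 6.2 The scaling limit

Let $\mathcal W$ be the space of functions $X(\xi)=\int_0^1\phi(s)e^{is\xi}ds$, $\phi\in L^2$, such that $\int(1+|\xi|)|X|^2<\infty$. Transforms of functions in $C_c^\infty(0,1)$ are dense in $\mathcal W$, as one sees by contracting the support and mollifying. Define

$$q^\infty_t(X,Y)=\int_{\mathbb R}\Big(\sqrt{\xi^2+t^2}\,|X|^2+\frac{|Y|^2}{\sqrt{\xi^2+t^2}}+2\lambda\operatorname{Re}(X\bar Y)\Big)\frac{d\xi}{2\pi}.$$

As in Lemma 4, $q_0^\infty(X,-i\xi R)$ is an equivalent Hilbert norm on $\mathcal W^2$. Let $K_\lambda$ be its $2\times2$ reproducing kernel, and put

$$W_t=\operatorname{diag}\Big(\sqrt{\xi^2+t^2}-|\xi|,\ \frac{\xi^2}{\sqrt{\xi^2+t^2}}-|\xi|\Big).$$

Let $Y_0$ be the transform of $\phi_0$. For $t>0$ we define

$$\Delta(t,\lambda)=\det(I+K_\lambda W_t), \tag{6.4}$$

$$\Lambda(t,\lambda)=\inf_{X,R\in\mathcal W}q_t^\infty(X,Y_0-i\xi R), \tag{6.5}$$

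$$\Sigma(t)=\frac12\int_0^1\log\big(\pi\Lambda(t,\lambda)\Delta(t,\lambda)\big)\,d\lambda . \tag{6.6}$$

The determinant is given by its Fredholm series with respect to $d\xi/2\pi$. None of these objects depends on $b$. In the variables $X\mp iR$, the norm splits into two scalar norms with the Fisher–Hartwig weights $\frac12(|\xi|\pm\lambda\xi)$. Such weights give rise to the confluent hypergeometric kernels of [13], although we shall not need their explicit form.

**Proposition 6.2.** *If $L\to\infty$ and $mL\to t>0$, then for each $\lambda$,*

$$\Delta_L(m)/\Delta_L(0)\to\Delta(t,\lambda),\qquad \Lambda_L(m)\to\Lambda(t,\lambda).$$

*Proof.* We use normal families, as in Lubinsky's approach to universality [19]. The coefficients of the rescaled forms converge pointwise to those of $q_t^\infty$ and $q_0^\infty$. We record two facts.

(a) Suppose that $\|f_L\|$ is bounded. By Lemma 4 and the maximum principle, $|f_L(\xi)|\le C\max(1,e^{-\operatorname{Im}\xi})$ on $\mathbb C$. So a subsequence converges locally uniformly. Its limit lies in $\mathcal W^2$, by Fatou's lemma and the Paley–Wiener theorem. The integrands are nonnegative, so the limiting form is at most the lower limit of the discrete ones. This also holds with $Y_0^L$ added to $Y$ in the massive form.

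(b) Suppose that $f$ is the transform of a pair of functions in $C_c^\infty(0,1)$. Sample these functions at the points $j/L$. By Poisson summation, the resulting $f_L$ converge locally uniformly to $f$ and are $O((1+|\xi|)^{-2})$ on $|\xi|\le\pi L$. Hence the values of the forms converge.

By Lemma 4, the minimizers defining $\Lambda_L$ have bounded $\|f_L\|$. So (a) and (b) give $\Lambda_L\to\Lambda$.

Next let $\ell$ be a finite linear combination of point evaluations. Its squared norm is $\sup_f(2\operatorname{Re}\ell(f)-q_0(f))$, which converges by the same argument. By polarization, the reproducing kernels $K_L$ of $q_0$ converge pointwise to $K_\lambda$.

Finally, $\Delta_L(m)/\Delta_L(0)=\det(I+K_LW_L)$. The kernel $K_L$ is positive semidefinite, and its diagonal is at most $C(1-\lambda)^{-1}(1+|\xi|)^{-1}$ by Lemma 4. Hadamard's inequality and (6.3) give a summable majorant for the Fredholm series. Dominated convergence finishes the proof. $\square$

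**Corollary 6.1.** *The function $\Sigma$ is continuous, and $\Sigma(t)=\frac12\log\log(1/t)+o(1)$ as $t\to0$. Uniformly in $0<mL\le T$, as $L\to\infty$,*

$$\frac12\int_0^1\log\frac{\pi\Lambda_L(m)\Delta_L(m)}{\Delta_L(0)}\,d\lambda=\Sigma(mL)+o(1).$$

*Proof.* By Propositions 6.1 and 6.2, the left side tends to $\Sigma(t)$ along every sequence with $mL\to t>0$. This implies continuity of $\Sigma$ and uniform convergence on compact subsets of $(0,T]$.

By (6.1), (6.2) and dominated convergence, the left side equals $\frac12\log\log(1/mL)+o(1)$ as $mL\to0$, uniformly in $L$. This estimate passes to $\Sigma$, and it gives uniformity near $mL=0$. $\square$

### 6.3 Blocks longer than the correlation length

For fixed $m>0$ the symbol $\Phi$ is smooth and positive definite, with $\det\Phi=1-\lambda^2$. By the Szegő–Widom theorem [25], $F_L$ has a finite limit $F_\infty$. Put $S(\infty,m)=\frac12\int_0^1F_\infty\,d\lambda$.

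**Proposition 6.3.** *There is $T_0$ such that, for $m\le1$ and $t=mL\ge T_0$,*

$$0\le S(\infty,m)-S(L,m)\le Ct^{-1/2}.$$

*Proof.* **Step 1: an angle between half-lines.** This step is a variant of the Borodin–Okounkov formula [7]. Let $A=\{j<0\}$ and $A'=\{j\ge L\}$. For a positive invertible operator $\Gamma$ on $\ell^2(A\cup A';\mathbb C^2)$, set

$$\rho(\Gamma)=\Gamma_{AA}^{-1/2}\Gamma_{AA'}\Gamma_{A'A'}^{-1/2},\qquad\mathcal I(\Gamma)=-\log\det(1-\rho^*\rho).$$

We use three elementary facts.

- Block inversion shows that $\rho(\Gamma)$ and $\rho(\Gamma^{-1})$ have the same singular values $s_j$.
- Compression to subsets of $A$ and $A'$ can only lower the $s_j$.
- In finite dimension, $\mathcal I=\log(\det\Gamma_{AA}\det\Gamma_{A'A'}/\det\Gamma)$.

Take for $\Gamma$ the Schur complement of the block $[0,L)$ in the Laurent operator with symbol $\Phi$. Its compression to the $M$ nearest sites on each side has $\mathcal I=2F_{L+M}-F_L-F_{L+2M}$. Letting $M\to\infty$ gives

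$$0\le F_\infty-F_L\le\mathcal I(\Gamma^{-1}).$$

Up to a scalar factor, $\Gamma^{-1}$ is the compression to $A\cup A'$ of the Laurent operator with symbol $\begin{pmatrix}1/\omega&-\lambda\\-\lambda&\omega\end{pmatrix}$. Its $AA'$ block does not depend on $\lambda$. The operator lies between $1-\lambda$ and $2$ times its value at $\lambda=0$. Write $\rho=\rho(\Gamma^{-1})$, and $\rho_0$ for its value at $\lambda=0$. Then

$$s_j(\rho)\le\frac{s_j(\rho_0)}{1-\lambda},\qquad 1-\|\rho\|\ge\frac{(1-\lambda)(1-\|\rho_0\|)}2. \tag{6.7}$$

**Step 2: the bound $s_j(\rho_0)\le Ct^{-1}j^{-2}$ for $t\ge1$.** The operator $\rho_0$ is a direct sum of two scalar operators, with weights $\varpi=\omega/m$ and $\varpi=m/\omega$. Put

$$\mathcal E(k)=\frac{1-e^{-m}e^{ik}}{1-e^{-m}} .$$

Then $|\mathcal E|\asymp1+|k|/m$, so $\varpi\ge c|\mathcal E|^{-2}$.

Division by $\mathcal E$ preserves sequences supported in $A'$, and division by $\bar{\mathcal E}$ preserves those supported in $A$. Both maps are bounded from the $\varpi$-weighted norm to $\ell^2$, uniformly in $m$. So it suffices to bound the singular values of the Hankel matrix

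$$\mathsf H=(\hat\beta_{-L-1-i-j})_{i,j\ge0},\qquad\beta=\varpi\mathcal E^2 .$$

We have $|\partial_k^p\beta|\le C_pm^{-3}(m+|k|)^{3-p}$. Nine integrations by parts give, for the $r$-th differences,

$$|\nabla^r\hat\beta_l|\le Cm^{1+r}|ml|^{-9},\qquad r\in\{0,4\}.$$

Hence the rows $\mathsf H_i$ satisfy

$$\|\nabla^r\mathsf H_i\|^2\le Cm^{1+2r}(t+mi)^{-17}. \tag{6.8}$$

Given an integer $J\ge1$, discard the rows with $i\ge J/m$. Split the others into at most $J^2+1$ groups of at most $\lceil1/(mJ)\rceil$ consecutive rows. In each group of more than four rows, replace the rows by their cubic Newton interpolant in $i$.

The resulting matrix has rank at most $4J^2+4$. By (6.8), its Hilbert–Schmidt distance from $\mathsf H$ is at most $Ct^{-1}J^{-4}$. Also $\|\mathsf H\|\le Ct^{-1}$. This proves the bound.

**Step 3: summation.** Choose $T_0\ge1$ so that $\|\rho_0\|\le\frac12$ for $t\ge T_0$. Then (6.7) gives

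$$F_\infty-F_L\le C\log\frac2{1-\lambda}\sum_{j\ge1}\min\Big(1,\frac{C}{t^2(1-\lambda)^2j^4}\Big)\le\frac{C}{\sqrt{t(1-\lambda)}}\log\frac2{1-\lambda}.$$

Integration over $\lambda$ proves the proposition. $\square$

## 7 Asymptotics of the entropy

*Proof of Theorem 1.1.* **Bounded $mL$.** Insert (2.2) into (2.1). The function $(1+v)^3$ is integrable in $\lambda$, and $\int_0^1v^2d\lambda=\frac1{12}$. So Proposition 3.1 and dominated convergence give

$$\frac12\int_0^1\log\mathcal T_{2L-1}(v)\,d\lambda=\frac13\log L+\frac16\log2+2\int_0^1\log\big|G(\tfrac32+iv)\big|\,d\lambda+o(1).$$

The second term of (2.2) contributes $\frac12(1-\log2)$. By Proposition 5.1, the third contributes $\frac12\int_0^1c_b\,d\lambda+o(1)$. By Corollary 6.1, the fourth contributes $\Sigma(mL)-\frac12\log\pi+o(1)$.

Using (B.1), we obtain (1.1) uniformly for $0<mL\le T$, with

$$C_b=\frac1{12}+2\zeta'(-1)+\frac16\log2+\frac12\int_0^1c_b(\lambda)\,d\lambda .$$

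For $b\equiv1$ we have $c_b=0$.

**Large $t$.** Take $t'\ge t\ge T_0$. Apply Proposition 6.3 to the lengths $\lceil t/m\rceil$ and $\lceil t'/m\rceil$, and let $m\to0$. The case already proved gives

$$\Big|\Sigma(t')+\tfrac13\log t'-\Sigma(t)-\tfrac13\log t\Big|\le Ct^{-1/2}.$$

Hence $\Sigma(t)=-\frac13\log t+\Sigma_\infty+O(t^{-1/2})$.

**Unbounded $mL$.** Suppose $mL\ge T\ge T_0$, and compare $L$ with $\lceil T/m\rceil$ through Proposition 6.3. As $m\to0$, both sides of (1.1) then equal

$$-\tfrac13\log m+\Sigma_\infty+C_b+O(T^{-1/2})+o(1),$$

with a constant in the $O$-term that is independent of $T$. Since $T$ is arbitrary, (1.1) holds in all regimes. $\square$

**Remark 7.1.** For $b\equiv1$ and small $L$, Lemmas 1 and 2 give the exact limit of $S-\frac12\log\log(1/m)-\frac13\log L$ as $m\to0$. It is $1-\log\pi=-0.1447\ldots$ for $L=1$, and approximately $-0.1343$ for $L=2$. These values are already close to $C_1$.

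## 8 Conclusion

We have established the logarithmic law for harmonic chains with one acoustic mode, uniformly across the critical, scaling and saturated regimes. The couplings affect only an additive constant, which is explicit for the nearest-neighbour chain.

Two identifications are not proved here. We have not shown that (6.6) coincides with the Painlevé V expression of [11], although the two agree in their leading behaviour at both ends. We have also not evaluated $\Sigma_\infty$; the half-chain spectrum of [21] points to $\Sigma_\infty=-C_1$.

## Appendix A Confluent hypergeometric functions

For $u=iv$ and $|\arg w|<\pi$, define

$$f_u(w)=\frac1{\Gamma(\frac12-u)}\int_0^\infty e^{-s}s^{-1/2-u}\Big(1+\frac sw\Big)^{1/2+u}ds,$$

$$g_u(w)=\frac1{w\,\Gamma(\frac12-u)}\int_0^\infty e^{-s}s^{1/2-u}\Big(1+\frac sw\Big)^{u-1/2}ds .$$

In terms of Tricomi's function [20], $f_u=w^{1/2-u}\Psi(\frac12-u,2;w)$ and $g_u=(\frac12-u)w^{1/2-u}\Psi(\frac32-u,2;w)$.

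At $w=-y\pm i0$ with $y>0$, the factor $1+s/w$ has argument $\mp\pi$ for $s>y$. Only this range contributes to the jump. Shifting $s$ by $y$ gives

$$\begin{aligned}[f_u](-y)&=-2i\gamma\cos(\pi u)\,e^{-y}y^{-2u}\,g_{-u}(y),\\ [g_u](-y)&=-2i\gamma\cos(\pi u)\,e^{-y}y^{-2u}\,f_{-u}(y).\end{aligned} \tag{A.1}$$

Multiplying the integrals by $w^{1/2+u}$ and letting $w\to0$ gives, uniformly in $\arg w$,

$$w^{1/2+u}f_u(w)\to\frac1{\Gamma(\frac12-u)},\qquad w^{1/2+u}g_u(w)\to\frac1{\Gamma(\frac12-u)}. \tag{A.2}$$

For $|w|\ge1$, split the integrals at $s=|w|/2$. On the first part use Taylor's formula. On the second part,

$$|(1+s/w)^{u\pm1/2}|\le e^{\pi|v|}|1+s/w|^{\pm1/2},$$

and the integral is $O(e^{\pi|v|-|w|/4})$. Since $|\Gamma(\frac12-u)|^{-1}\le e^{\pi|v|/2}$, we get, uniformly in $\arg w$ and $v$,

$$f_u(w)=1+\frac{\frac14-u^2}w+O\big(e^{C|v|}w^{-2}\big),\qquad g_u(w)=\frac{\frac12-u}w+O\big(e^{C|v|}w^{-2}\big). \tag{A.3}$$

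## Appendix B An integral of the Barnes function

We prove that

$$\int_0^1\log\big|G(\tfrac32+iv)\big|\,d\lambda=\zeta'(-1)+\frac14\log2\pi-\frac5{24}. \tag{B.1}$$

The left side is $I(1)$, where

$$I(x)=\frac\pi2\int_{\mathbb R}\frac{\log G(x+\frac12+iv)}{\cosh^2\pi v}\,dv .$$

Let $\psi=\Gamma'/\Gamma$. Shifting the contour across one double pole gives

$$I(x+1)-I(x)=(\log G)'(x+1)=x\psi(x+1)-x-\tfrac12+\tfrac12\log2\pi .$$

Consequently

$$I(x)=\frac{x(x-1)}2\psi(x)-\frac34x(x-1)+\frac x2\log2\pi+Q(x),$$

with $Q$ periodic of period $1$.

Put $y=x-\frac12$ and let $y\to\infty$. We use the standard expansions [22, Chapter 5]

$$\log G(1+y)=\Big(\frac{y^2}2-\frac1{12}\Big)\log y-\frac34y^2+\frac y2\log2\pi+\zeta'(-1)+o(1),$$

$$\psi(y+\tfrac12)=\log y+\frac1{24y^2}+O(y^{-4}).$$

The probability density $\frac\pi2\cosh^{-2}\pi v$ has variance $\frac1{12}$, and $(\log G)''(1+y)=\log y+o(1)$. Taylor's formula then gives

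$$I(x)=\log G(1+y)-\frac1{24}\log y+o(1).$$

Comparing the two expressions for $I$ shows that $Q\equiv\zeta'(-1)-\frac14\log2\pi-\frac5{24}$. Setting $x=1$ yields (B.1).
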